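\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\begin{center}
{\LARGE \bf Generic shadowing and generic inverse shadowing are independent}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compare two tracing properties of a generic continuous map of a compact metric space. It is proved that on the suspension of any infinite minimal subshift inverse shadowing is generic, while shadowing fails on a nonempty open set of maps. We also construct a one-dimensional compact space where shadowing is generic, while inverse shadowing fails on a nonempty open set. Both results hold for continuous methods and for methods generated by sequences of maps. This answers both parts of a question of Meddaugh and Stephens. For methods generated by a single map, generic shadowing always implies generic inverse shadowing.
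\end{abstract}

\textbf{Keywords:} topological dynamics, shadowing, inverse shadowing, generic properties, minimal subshift, solenoid.

\section{Introduction}

There are two ways to compare a dynamical system with its numerical model. Shadowing means that every computed trajectory is close to an exact one. Inverse shadowing means that every exact trajectory is close to a computed one, whichever sufficiently precise method is used. The second property goes back to Corless and Pilyugin [3]. It depends on the class of admissible methods, see Kloeden and Ombach [5]. For the general theory we refer to [13].

Both properties tend to be generic in the $C^0$ topology. Genericity of shadowing for homeomorphisms was established by Yano [16] on the circle, by Odani [12] in dimension at most three, and by Pilyugin and Plamenevskaya [14] on closed smooth manifolds. Ko\'scielniak and Mazur [6] obtained a similar result for inverse shadowing.

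Shadowing for generic noninvertible maps was studied by Mizera [11] on the interval and on the circle, and by Ko\'scielniak, Mazur, Oprocha and Pilarczyk [7] on manifolds. Dendrites and more general one-dimensional continua were treated in [1,9].

Recently, Meddaugh and Stephens [10] considered both properties on spaces that can be retracted onto graphs. They observed that in their results, as in much of the literature, the two properties are generic together. They asked [10, Question 4.3] whether, for some space and some class of methods, inverse shadowing can be generic while shadowing is not, or vice versa.

Our objective is to answer this question for all three usual classes of continuous methods. Generic inverse shadowing does not imply generic shadowing for any of them (Theorem 3.1). The converse implication fails for continuous methods and for sequences of maps (Theorem 3.2). It holds, on every compact metric space, for methods generated by a single map (Theorem 3.3).

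Both examples are suspensions over totally disconnected sets. Along a leaf, a map can be perturbed as freely as a map of the line, and here we use covering arguments of the kind developed in [7,11,16]. Across the leaves, homotopy restricts the possible perturbations. These restrictions separate the two properties.

The paper is organized as follows. Section 2 contains definitions and the two spaces. Results are stated in Section 3. In Section 4 we prove the lemmas common to both examples. Sections 5 and 6 deal with the first example, Sections 7 and 8 with the second one. Theorem 3.3 is proved in Section 9. Remarks and open problems are collected in Sections 10 and 11.

\section{Definitions}

Let $(X,\rho)$ be a compact metric space. Denote by $C(X)$ the space of its continuous self-maps with the uniform metric, also written $\rho$. Let $S(X)$ and $H(X)$ be the subspaces of surjections and of homeomorphisms. All three are Baire spaces. A property is \emph{generic} if it holds on a residual set. Trajectories are indexed by $k\ge 0$.

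\medskip
\noindent\textbf{Definition 2.1.} A sequence $\{x_k\}$ is a \emph{$\delta$-pseudotrajectory} of $f\in C(X)$ if $\rho(x_{k+1},f(x_k))\le\delta$ for all $k$. A sequence $\{y_k\}$ \emph{$\varepsilon$-traces} it if $\rho(x_k,y_k)\le\varepsilon$ for all $k$.

\medskip
\noindent\textbf{Definition 2.2.} The map $f$ has \emph{$\varepsilon$-shadowing} if, for some $\delta>0$, each $\delta$-pseudotrajectory is $\varepsilon$-traced by a trajectory of $f$. It has \emph{shadowing} if this holds for all $\varepsilon>0$.

\medskip
\noindent\textbf{Definition 2.3.} A \emph{continuous $\delta$-method} for $f$ is a sequence $\chi=\{\chi_k\}$ in $C(X)$ with $\chi_0=\mathrm{id}$ and $\rho(\chi_{k+1},f\chi_k)\le\delta$. These methods form the class $\mathcal T_C$. The class $\mathcal T_S$ consists of the methods $\chi_k=g_{k-1}\cdots g_0$, where $g_i\in C(X)$ and $\rho(g_i,f)\le\delta$. The class $\mathcal T_H$ is obtained when all $g_i$ coincide.

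\medskip
\noindent\textbf{Definition 2.4.} Given a class $\mathcal T$, the map $f$ has \emph{$\mathcal T$-inverse shadowing} if for each $\varepsilon>0$ there is a $\delta>0$ with the following property. For any $\delta$-method $\chi\in\mathcal T$ and any $x\in X$ there is a $y\in X$ such that $\{\chi_k(y)\}$ $\varepsilon$-traces $\{f^k(x)\}$.

\medskip
Since $\mathcal T_H\subset\mathcal T_S\subset\mathcal T_C$, the property is strongest for $\mathcal T_C$ and weakest for $\mathcal T_H$.

\medskip
\noindent\textbf{Definition 2.5.} A \emph{suspension} is a compact metric space $X$ with a continuous flow $\Phi^t$ and a continuous map $\theta:X\to\mathbb R/\mathbb Z$ that has totally disconnected fibers and satisfies $\theta(\Phi^tx)=\theta(x)+t$. Orbits of the flow are called \emph{leaves}. A \emph{parametrization} of a leaf is a map $\ell(t)=\Phi^tp$ with $\theta(p)=0$.

\medskip
For a real function $\tau$, we write $\Phi^\tau f$ for the map $x\mapsto\Phi^{\tau(x)}f(x)$.

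\medskip
\noindent\textbf{Lemma 2.6.} \emph{Let $f:X\to X'$ be a continuous map of suspensions.
\begin{enumerate}
\item For any parametrization $\ell$ in $X$ there are a parametrization $\ell'$ in $X'$ and a continuous $F:\mathbb R\to\mathbb R$ with $f\ell=\ell'F$.
\item There is a continuous function $c:X\times\mathbb R\to\mathbb R$ such that
$$f(\Phi^tx)=\Phi^{c(x,t)}f(x),\qquad c(x,s+t)=c(x,s)+c(\Phi^sx,t).$$
\end{enumerate}}

\noindent\textbf{Proof.} Let $F$ be a continuous real lift of $\theta f\ell$. The path $\Phi^{-F(t)}f(\ell(t))$ lies in one fiber of $\theta$, so it is constant. For the second item, lift $\theta(f(\Phi^tx))-\theta(f(x))$ starting with $c(x,0)=0$ and argue in the same way. The cocycle identity follows from uniqueness of lifts. $\square$

\medskip
We call $F$ a \emph{lift} of $f$. For a given $\ell$ it is unique up to an integer constant.

\medskip
\noindent\textbf{Definition 2.7.} Let $N\in\mathbb N$ and $h=1/N$. The intervals $[jh-h/4,\,jh+h/4]$, $j\in\mathbb Z$, are \emph{cores}. The closed intervals between consecutive cores are \emph{gaps}. A function $\mathbb R\to\mathbb R$ is an \emph{$N$-staircase} if it is affine on each gap and takes a constant value from $h\mathbb Z$ on each core. A map of suspensions is an \emph{$N$-staircase map} if all its lifts are $N$-staircases.

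\medskip
\noindent\textbf{Example 2.8.} Let $K$ be an infinite minimal two-sided subshift over a finite alphabet, with shift $\sigma$. Put
$$X_K=(K\times\mathbb R)/\bigl((a,s+1)\sim(\sigma a,s)\bigr),\qquad \Phi^t[a,s]=[a,s+t].$$
This is a one-dimensional continuum and a suspension. All leaves are dense, and none is periodic. By compactness there is an $\varepsilon_0>0$ such that $\rho([a,s],[a',s'])\le\varepsilon_0$ implies, for some integer $m$,
$$|s'-s-m|<1/8,\qquad a_i=a'_{i+m}\quad\mbox{whenever }|i-s|\le1. \eqno(2.1)$$

\noindent\textbf{Example 2.9.} Consider the circles and the solenoid
$$M_j=\mathbb R/(2\cdot3^j)\mathbb Z\quad(j\ge0),\qquad M_\infty=\varprojlim\ \mathbb R/3^n\mathbb Z .$$
Let $Y$ be their disjoint union. Let $Y_n$ be the union of $M_\infty$ and of all $M_j$ with $j\ge n$, and let $\pi_n:Y_n\to\mathbb R/3^n\mathbb Z$ be the natural projection.

Each circle is declared open, with its usual topology. Basic neighborhoods of points of $M_\infty$ are the sets $\pi_n^{-1}(U)$ with $U$ open. Then $Y$ is compact and metrizable. Its components are the circles and the solenoid. Translation makes it a suspension with $\theta=\pi_0$.

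The sets $Y_n$ are clopen and decrease to $M_\infty$. By compactness, for each $\eta>0$, all large $n$ and all small $\gamma>0$ (independently of each other),
$$x,y\in Y_n,\quad \mathrm{dist}(\pi_nx,\pi_ny)\le\gamma\quad\Longrightarrow\quad\rho(x,y)<\eta. \eqno(2.2)$$
Note also that a clopen subset of $Y$ that misses $M_\infty$ is a finite union of circles.

\section{Main results}

\noindent\textbf{Theorem 3.1.} \emph{Let $K$ be an infinite minimal subshift and $X=X_K$. In each of the spaces $C(X)$, $S(X)$ and $H(X)$:
\begin{enumerate}
\item $\mathcal T_C$-inverse shadowing is generic;
\item there is a nonempty open set of maps without shadowing.
\end{enumerate}}

\noindent\textbf{Theorem 3.2.} \emph{Let $Y$ be the space of Example 2.9. In $C(Y)$:
\begin{enumerate}
\item shadowing is generic;
\item there is a nonempty open set of maps without $\mathcal T_S$-inverse shadowing.
\end{enumerate}}

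So, for $\mathcal T_S$ and for $\mathcal T_C$, neither genericity statement implies the other. The second theorem has no analogue for the remaining class.

\medskip
\noindent\textbf{Theorem 3.3.} \emph{Let $X$ be any compact metric space. If shadowing is generic in $C(X)$, then so is $\mathcal T_H$-inverse shadowing.}

\medskip
The proofs rely on three lemmas. The first two are used for both spaces.

\medskip
\noindent\textbf{Lemma 3.4.} \emph{Let $f$ be a continuous map of suspensions. There are continuous functions $\tau_N$, tending uniformly to zero, such that $\Phi^{\tau_N}f$ is an $N$-staircase map. If $f\in H(X_K)$, these maps can be chosen in the closure of $H(X_K)$.}

\medskip
\noindent\textbf{Lemma 3.5.} \emph{Let $F_k$ be $N$-staircases and $\beta<h/4$. Let real numbers $u_k$ and continuous functions $w_k:\mathbb R\to\mathbb R$ satisfy
$$|u_{k+1}-F_k(u_k)|\le\beta,\qquad |w_{k+1}-F_k\circ w_k|\le\beta,$$
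with $w_0$ onto. Then there is an $s\in\mathbb R$ such that $|w_k(s)-u_k|\le h/2$ for all $k$. The sequences may be finite or infinite.}

\medskip
\noindent\textbf{Lemma 3.6.} \emph{Let $X=X_K$.
\begin{enumerate}
\item If $f\in C(X)$ is not surjective, its image lies in a compact arc of a leaf.
\item For each $\beta>0$ there is a $\delta>0$ with the following property. If $f\in S(X)$, $g\in C(X)$ and $\rho(f,g)\le\delta$, then $g=\Phi^\tau f$ with $\tau$ continuous and $|\tau|\le\beta$. Moreover, $g\in S(X)$.
\end{enumerate}}

\section{Staircases. Proofs of Lemmas 3.4 and 3.5}

\noindent\textbf{Proof of Lemma 3.4.} Fix $N$ and $\gamma\in(0,h]$. The set $\Sigma=\theta^{-1}(h\mathbb Z)$ is compact and totally disconnected. Near each point of $\Sigma$ there is a continuous real function $a$ with
$$\theta(f(y))+a(y)\in h\mathbb Z,\qquad |a(y)|<(h+\gamma)/2 .$$
A finite clopen partition of $\Sigma$ turns these local choices into a global one.

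Let $\lambda:[0,h]\to[0,1]$ be $0$ on $[0,h/4]$, be $1$ on $[3h/4,h]$, and be affine in between. With $c$ from Lemma 2.6, define for $y\in\Sigma$ and $0\le t\le h$
$$\tau_N(\Phi^ty)=(1-\lambda(t))\,a(y)+\lambda(t)\bigl(c(y,h)+a(\Phi^hy)\bigr)-c(y,t).$$
The values at $t=0$ and $t=h$ are $a(y)$ and $a(\Phi^hy)$. Hence $\tau_N$ is well defined and continuous. Also
$$|\tau_N|\le h+2\max\{|c(x,t)|:x\in X,\ |t|\le h\}\to0 .$$
If $F$ is a lift of $f$ along $\ell$, then $F'=F+\tau_N\ell$ is the $N$-staircase with values $F'(jh)=F(jh)+a(\ell(jh))$. This proves the first statement.

Let $f\in H(X_K)$. Leaves are the path components of $X_K$, so $f$ permutes them. Its lifts are monotone bijections of $\mathbb R$. Take $\gamma\le\min_{y\in\Sigma}|c(y,h)|$; this minimum is positive. If $F$ increases, then
$$F'((j+1)h)-F'(jh)>\gamma-(h+\gamma)=-h .$$
The left side belongs to $h\mathbb Z$, so $F'$ is nondecreasing. The decreasing case is symmetric. Thus, for $0\le s<1$, the function $(1-s)F+sF'$ is strictly monotone. It is onto, being at a bounded distance from $F$. So $\Phi^{s\tau_N}f$ is a continuous bijection, hence a homeomorphism. Let $s\to1$. $\square$

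\medskip
\noindent\textbf{Proof of Lemma 3.5.} For each $k$ choose a core or a gap $P_k$ containing $u_k$, preferring a core if possible. We look for an $s$ with $w_k(s)\in P_k$ for all $k$.

Suppose that $P_k$ is a core and $w_k(s)\in P_k$. Then both $u_{k+1}$ and $w_{k+1}(s)$ are within $\beta<h/4$ of the same point of $h\mathbb Z$. So they lie in the interior of the same core. By induction, this $s$ works at all later times.

Suppose that $P_k$ is a gap and $w_k(J_k)=P_k$ for a compact interval $J_k$. Let $v\le v'$ be the values of $F_k$ at the ends of $P_k$. Since $u_{k+1}\in[v-\beta,v'+\beta]$, the set $P_{k+1}$ is either a core centered in $[v,v']$ or a gap lying in $(v,v')$.

The interval $w_{k+1}(J_k)$ contains a point within $\beta$ of $v$ and a point within $\beta$ of $v'$. Therefore it meets every such core and contains every such gap. If $P_{k+1}$ is a core, choose $s\in J_k$ with $w_{k+1}(s)\in P_{k+1}$ and stop. Otherwise, choose a compact interval $J_{k+1}\subset J_k$ with $w_{k+1}(J_{k+1})=P_{k+1}$.

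The procedure can be started because $w_0$ is onto. If it never stops, take $s\in\bigcap J_k$. All the intervals $P_k$ have length $h/2$, and the lemma follows. $\square$

\section{Proof of Lemma 3.6}

The first item is proved by the classical argument of Gottschalk and Hedlund [4]. Rigidity statements close to the second item are known for homeomorphisms of tiling spaces, see [8].

\medskip
\noindent\textbf{1.} Let $c$ be the cocycle of $f$. For $m\in\mathbb N$ consider the closed sets
$$\{x:\ \sup\nolimits_t c(x,t)\le m\},\qquad\{x:\ \inf\nolimits_t c(x,t)\ge-m\}.$$
Suppose that one of them has an interior point. By minimality, every orbit of the flow reaches this interior in a uniformly bounded time. The cocycle identity shows that $c$ is bounded on one side. Since $c(\Phi^tx,-t)=-c(x,t)$, it is bounded. Then $f$ maps a dense leaf into a compact arc, and so it maps $X$ into that arc.

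Otherwise, by the Baire theorem, some $x$ belongs to none of these sets. The lift of $f$ along the leaf of $x$ is onto $\mathbb R$. So $f(X)$ contains a dense leaf, and $f$ is surjective. This proves the first item. It also shows that $f$ is surjective if and only if one of its lifts is onto.

\medskip
\noindent\textbf{2.} Take $\delta\le\varepsilon_0$ so small that $\rho(p,q)\le\delta$ implies $\mathrm{dist}(\theta(p),\theta(q))\le\min(\beta,1/8)$. Let $\tau(x)$ be the representative of $\theta(g(x))-\theta(f(x))$ of least absolute value. It is continuous and $|\tau|\le\beta$.

Choose a parametrization $\ell$ along which $f$ has a lift $F$ that is onto. Then $F+\tau\ell$ is a lift of $g$, and for some $a,a'\in K$
$$f(\ell(t))=[a,F(t)],\qquad g(\ell(t))=[a',F(t)+\tau(\ell(t))].$$
Apply (2.1) to these two points. Here $m=0$, so $a_i=a'_i$ whenever $|i-F(t)|\le1$. Since $F$ is onto, $a=a'$. Thus $g=\Phi^\tau f$ on a dense leaf, and hence everywhere. The lift $F+\tau\ell$ is onto, so $g$ is surjective. $\square$

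\section{Proof of Theorem 3.1}

\noindent\textbf{1.} Let $U_\varepsilon$ be the set of maps $f\in C(X)$ for which some $\delta>0$ has the following property: for any two continuous $\delta$-methods $\chi,\psi$ and any $x$, there is a $y$ such that $\{\psi_k(y)\}$ $\varepsilon$-traces $\{\chi_k(x)\}$.

This set is open. Indeed, if $\rho(f,g)<\delta/2$, a $\delta/2$-method for $g$ is a $\delta$-method for $f$. Taking $\chi_k=f^k$, we see that every map in $\bigcap_nU_{1/n}$ has $\mathcal T_C$-inverse shadowing.

Fix $\varepsilon>0$. Let $N$ be so large that $\rho(\Phi^tx,x)\le\varepsilon/3$ for $|t|\le h/2$. We claim that every $N$-staircase map $f$ belongs to $U_\varepsilon$.

Fix a positive $\beta<h/4$. Call a method $\chi$ \emph{leafwise} if
$$\chi_{k+1}=\Phi^{\tau_k}f\chi_k,\qquad \tau_k\mbox{ continuous},\quad|\tau_k|\le\beta .$$

\noindent\textbf{Lemma 6.1.} \emph{If $\delta$ is small enough, then for any continuous $\delta$-method $\chi$ there is a leafwise method $\chi'$ with $\rho(\chi_k,\chi'_k)\le\varepsilon/3$ for all $k$.}

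\medskip
\noindent\textbf{Proof.} Let $f$ be surjective, and take $\delta$ from Lemma 3.6. If $\chi_k$ is surjective, so is $f\chi_k$. That lemma shows that $\chi_{k+1}$ has the required form and is surjective. By induction, $\chi$ itself is leafwise.

If $f$ is not surjective, its image lies in a compact arc $I$ of a leaf. By the Tietze theorem there is a retraction $\pi:X\to I$. Put $\chi'_0=\mathrm{id}$ and $\chi'_k=\pi\chi_k$ for $k\ge1$.

For $k\ge1$ the values of $\chi_k$ are within $\delta$ of $I$. So the distances $\rho(\chi_k,\chi'_k)$ and $\rho(\chi'_{k+1},f\chi'_k)$ tend to zero with $\delta$, uniformly in $k$ and $\chi$. The maps $\chi'_{k+1}$ and $f\chi'_k$ take values in $I$. The difference of their flow coordinates on $I$ is continuous, and is at most $\beta$ in absolute value for small $\delta$. $\square$

\medskip
Now let $\chi,\psi$ be leafwise methods and $x=\ell_0(u_0)$. Define parametrizations $\ell_k$ and staircases $F_k$ inductively by $f\ell_k=\ell_{k+1}F_k$. Then
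$$\chi_k(x)=\ell_k(u_k),\qquad\psi_k\ell_0=\ell_kw_k,$$
where $w_0(s)=s$ and $u_k,w_k$ satisfy the assumptions of Lemma 3.5. For the resulting $s$, the sequence $\{\psi_k(\ell_0(s))\}$ traces $\{\chi_k(x)\}$ within $\varepsilon/3$. Together with Lemma 6.1, this proves the claim.

By Lemma 3.4, the set $U_\varepsilon$ is dense in $C(X)$. It is dense in $S(X)$, since $S(X)$ is open by Lemma 3.6. Finally, a homeomorphism is approximated by staircase maps from the closure of $H(X)$, and $U_\varepsilon$ is open. So $U_\varepsilon\cap H(X)$ is dense in $H(X)$. The first item follows.

\medskip
\noindent\textbf{2.} By Lemma 3.6, every map $g$ close enough to the homeomorphism $\Phi^1$ has the form
$$g(x)=\Phi^{\tau(x)}x,\qquad 3/4\le\tau\le5/4 .$$
Suppose that such a map has $\varepsilon_0/2$-shadowing. It has a recurrent point, hence periodic $\delta$-pseudotrajectories for all $\delta>0$. So there are $y$ and $q\ge1$ with
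$$\rho(g^k(y),g^{k+q}(y))\le\varepsilon_0,\qquad k\ge0 .$$
Write $g^k(y)=[a,s_k]$ with $s_{k+1}-s_k\in[3/4,5/4]$. By (2.1) there are integers $m_k$ such that $|s_{k+q}-s_k-m_k|<1/8$ and $a_i=a_{i+m_k}$ for $|i-s_k|\le1$.

We have $|m_{k+1}-m_k|<1/2+1/4$, so all $m_k$ equal one integer $m$. It is positive, since $s_{k+q}-s_k\ge3/4$. The intervals $|i-s_k|\le1$ cover all large $i$. Thus $a$ is eventually periodic, and $K$ contains a periodic point. This is impossible in an infinite minimal subshift. $\square$

\section{Maps of the space $Y$}

A continuous map sends each component of $Y$ into a component. First we find a dense set of maps of a simple form.

\medskip
\noindent\textbf{Lemma 7.1.} \emph{Let $f\in C(Y)$ and $\eta>0$. There are arbitrarily large $N$ and $r$, and an $N$-staircase map $f'$ with $\rho(f,f')<\eta$, such that one of the following holds.
\begin{enumerate}
\item[(a)] $f'(Y)\subset Y\setminus Y_r$.
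\item[(b)] There are an integer $d\ge0$, an odd integer $\mu$, not divisible by $3$ if $d>0$, and an $N$-staircase $H$ with
$$H(u+3^{r+d})=H(u)+\mu3^r. \eqno(7.1)$$
For finite $j\ge r+d$, the map $f'$ acts from $M_j$ to $M_{j-d}$ by $u\mapsto H(u)$. On $M_\infty$ it is given by $\pi_if'=H\pi_{i+d}$, $i\ge r$. The set $Y\setminus Y_{r+d}$ is mapped into itself.
\end{enumerate}}

\noindent\textbf{Proof.} We define $f'$ first near $M_\infty$.

If $f(M_\infty)$ lies in a circle, then so does $f(Y_R)$ for a large $R$. In this case put $d=0$ and apply Lemma 3.4 to $f|_{Y_R}$.

Suppose that $f(M_\infty)\subset M_\infty$. By (2.2), there are $n$ and $\gamma<1/4$ such that points of $Y_n$ with $3\gamma$-close projections $\pi_n$ are $\eta/2$-close. Choose $R\ge n$ so that $f(Y_R)\subset Y_n$ and
$$x,y\in Y_R,\quad\pi_Rx=\pi_Ry\quad\Longrightarrow\quad\mathrm{dist}(\pi_nf(x),\pi_nf(y))\le\gamma .$$
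Let $o$ be the zero of $M_\infty$, and let $H_0$ be a real lift of $t\mapsto\pi_nf(\Phi^to)$, $0\le t\le3^R$. Then $H_0(3^R)-H_0(0)$ is within $\gamma$ of $\nu3^n$ for an integer $\nu$.

Add a linear function to $H_0$ to make this difference exactly $\nu3^n$. Extend the result to $\mathbb R$ by the rule $H(u+3^R)=H(u)+\nu3^n$. For large $N$, rounding its values on $h\mathbb Z$ down to $h\mathbb Z$ gives a $\gamma$-close $N$-staircase $H$ obeying the same rule. We obtain
$$\mathrm{dist}(\pi_nf(x),H(\pi_Rx))\le3\gamma,\qquad x\in Y_R. \eqno(7.2)$$
Write $\nu3^{n-R}=\mu/3^d$ with $\mu\in\mathbb Z$ and the least possible $d\ge0$. Then (7.1) holds for every $r\ge R$.

If $\mu$ is even, $H$ induces a map $\mathbb R/3^{R+d}\mathbb Z\to M_n$. Let $f'$ on $Y_{R+d}$ be its composition with $\pi_{R+d}$.

If $\mu$ is odd, define $f'$ on $Y_{R+d}$ by the formulas in (b), with $R$ in place of $r$. This map is well defined by (7.1). It is continuous, since $\pi_if'=H\pi_{i+d}$ on $Y_{i+d}$ for every $i\ge R$.

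In both cases $f'$ takes values in $Y_n$, and (7.2) shows that it is $\eta/2$-close to $f$.

It remains to define $f'$ on the finitely many circles outside $Y_{R+d}$. Suppose that $f$ maps one of them into $M_\infty$. Leaves of $M_\infty$ are not periodic, so on that circle $f(u)=\Phi^{F(u)}p$ with $F$ periodic, hence bounded. Replace $p$ by a nearby point of some circle $M_i$. This is an arbitrarily small perturbation. Then apply Lemma 3.4 on all these circles, with the same large $N$.

Finally, take $r\ge R$ so large that their images miss $Y_r$. If $f'$ maps $Y_{R+d}$ into one circle, let that circle miss $Y_r$ too. We get (a) or (b). $\square$

\medskip
The next statement is the reason for the factor $2$ in the lengths of the circles.

\medskip
\noindent\textbf{Lemma 7.2.} \emph{Suppose that $g\in C(Y)$ has, along a leaf of a component $M$, a lift
$$G(u)=\mu3^{-d}u+O(1)$$
with $\mu$ odd. If $M=M_\infty$, then $g(M)\subset M_\infty$. If $M=M_j$ is a circle, then $g(M)$ lies in a circle $M_i$ with $\mu3^{j-d-i}\in\mathbb Z$.}

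\medskip
\noindent\textbf{Proof.} Suppose that $g(M_\infty)$ lies in a circle. The maps $\Phi^{3^k}$ converge to the identity uniformly on $M_\infty$. So, for large $k$, the continuous function $G(u+3^k)-G(u)$ stays within $1/4$ of one even integer. Its mean value is $\mu3^{k-d}$, which is an odd integer for $k\ge d$. This is a contradiction.

If $M=M_j$, the function $G(u+2\cdot3^j)-G(u)$ takes values in the group of periods of the image leaf. So it is constant, and equals $2\mu3^{j-d}\ne0$. Hence the image leaf is a circle $M_i$, and $2\cdot3^i$ divides this number. $\square$

\medskip
The assumption of Lemma 7.2 survives small perturbations of $g$, because they change lifts by bounded functions.

\section{Proof of Theorem 3.2}

\noindent\textbf{1.} Fix $\varepsilon>0$. It suffices to show that the maps with $\varepsilon$-shadowing contain an open dense set.

Take $f'$ from Lemma 7.1. Let $N$ and $r$ be so large that $\rho(x,y)\le\varepsilon$ in each of the following situations: $y=\Phi^tx$ with $|t|\le h/2$; or $x,y\in Y_r$ and $\mathrm{dist}(\pi_rx,\pi_ry)\le h/2$. Fix a positive $\beta<h/4$. We show that all maps near $f'$ have $\varepsilon$-shadowing.

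Put $Z=Y\setminus Y_r$ in case (a) and $Z=Y\setminus Y_{r+d}$ in case (b). Put $T=Y\setminus Z$. The set $Z$ is a finite union of clopen circles. Choose $\delta_0>0$ so that, whenever $\rho(x,y)\le2\delta_0$,
$$\begin{array}{l}
x\in Z\ \Longrightarrow\ y=\Phi^tx\mbox{ for some }|t|\le\beta,\\[2pt]
x\in T\ \Longrightarrow\ y\in T\mbox{ and }\mathrm{dist}(\pi_rx,\pi_ry)\le\beta .
\end{array} \eqno(8.1)$$
In case (b), make $\delta_0$ so small that Lemma 7.2 gives $g(M_\infty)\subset M_\infty$ whenever $\rho(g,f')\le\delta_0$.

Fix $g$ with $\rho(g,f')\le\delta_0$. Note that $g(Z)\subset Z$. Let $\{x_k\}$ be a $\delta$-pseudotrajectory of $g$, where $\delta\le\delta_0$ is specified below. It is a $2\delta_0$-pseudotrajectory of $f'$.

\medskip
\noindent\emph{Pseudotrajectories with $f'(x_0)\in Z$.} This includes all of case (a). Write $x_0=\ell_0(u_0)$ and $f'\ell_k=\ell_{k+1}F_k$. By (8.1),
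$$x_k=\ell_k(u_k),\qquad g^k\ell_0=\ell_kw_k,$$
with $u_k,w_k$ as in Lemma 3.5. That lemma gives an $\varepsilon$-tracing trajectory of $g$.

\medskip
From now on we are in case (b) and $x_0\in T$. A pseudotrajectory can leave $T$ only if $d>0$, and only from one of the circles
$$M_j,\qquad r+d\le j<r+2d. \eqno(8.2)$$

\noindent\emph{Choice of $\delta$.} For a circle $M_j$ from (8.2), the sets $g^{-p}(M_j)$, $p\ge0$, are clopen and miss $M_\infty$. So each of them is a finite union of circles. If one of them is empty, then so are all later ones, and only finitely many circles occur in these sets.

Choose $\delta$ smaller than the distance from each such circle to its complement, for every $j$ for which this happens. Then
$$x_p\in M_j\quad\Longrightarrow\quad g^{-p}(M_j)\ne\emptyset \eqno(8.3)$$
for all circles (8.2). This is trivial if no preimage of $M_j$ is empty. Otherwise, our choice of $\delta$ gives $x_{p-k}\in g^{-k}(M_j)$ by induction on $k$.

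\medskip
\noindent\emph{Pseudotrajectories that leave $T$.} Let $p$ be the last time in $T$. Then $x_p$ belongs to a circle $M_j$ from (8.2). By (8.3) there is a component $M$ with $g^p(M)\subset M_j$. Since $g(Z)\subset Z$, we have $g^k(M)\subset T$ for $k\le p$. Let $\ell$ parametrize a leaf of $M$.

For $k\le p$ choose a real lift $u_k$ of $\pi_{r+d}(x_k)$ and a continuous real lift $w_k$ of $\pi_{r+d}g^k\ell$. At time $p$ choose them to be lifts of $x_p$ and $g^p\ell$ themselves, that is, modulo $2\cdot3^j$. The function $w_0$ is a translation, so it is onto. By (8.1), for $k<p$,
$$|u_{k+1}-H(u_k)-3^rb_k|\le\beta,\qquad|w_{k+1}-H\circ w_k-3^rc_k|\le\beta \eqno(8.4)$$
with some integers $b_k,c_k$. The integer $c_k$ does not depend on the point of $\mathbb R$, by continuity.

We make the constants in (8.4) agree by changing the lifts $u_k$. We need integers $s_0,\dots,s_p$ with
$$3^ds_{k+1}=\mu s_k+c_k-b_k\quad(k<p),\qquad s_p\equiv0\pmod{2\cdot3^d}. \eqno(8.5)$$
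Suppose that $s_0,\dots,s_k$ satisfy the recurrence. For any integer $t$ we may add $3^{d(k-i)}\mu^it$ to $s_i$, $i\le k$. This preserves the recurrence and changes $s_k$ by $\mu^kt$. Since $\mu$ is coprime to $6$, we can put $s_k$ in any residue class modulo $2\cdot3^d$. This lets us solve the next equation, and at the last step it gives the required congruence.

Put $u'_k=u_k+3^{r+d}s_k$ and $F_k=H+3^rc_k$. By (7.1), (8.4) and (8.5),
$$|u'_{k+1}-F_k(u'_k)|\le\beta,\qquad|w_{k+1}-F_k\circ w_k|\le\beta\qquad(k<p).$$
The number $u'_k$ is still a lift of $\pi_{r+d}(x_k)$. The number $u'_p$ is still a lift of $x_p$, because $2\cdot3^j$ divides $3^{r+d}s_p$.

At time $p$ both sequences are therefore written in one parametrization of $M_j$, and $f'(M_j)\subset Z$. Continue $u'_k$, $w_k$ and $F_k$ for later times as in the first case. Lemma 3.5 gives an $s$ with $|w_k(s)-u'_k|\le h/2$ for all $k$. By the choice of $N$ and $r$, the trajectory of $\ell(s)$ under $g$ $\varepsilon$-traces $\{x_k\}$.

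\medskip
\noindent\emph{Pseudotrajectories that stay in $T$.} Take $M=M_\infty$ and any $p$. Repeat the preceding argument for times $k\le p$, using only lifts of $\pi_{r+d}$ and omitting the congruence in (8.5). If $d=0$, the recurrence is solved directly. We obtain a point of $M_\infty$ whose trajectory $\varepsilon$-traces $x_0,\dots,x_p$. Any limit of these points as $p\to\infty$ traces the whole pseudotrajectory.

This completes the proof of the first item.

\medskip
\noindent\textbf{2.} Define $f_0\in C(Y)$ as follows. It is a constant map of $M_0$ to itself. It acts from $M_j$ to $M_{j-1}$ by $u\mapsto u/3$ for $j\ge1$. On $M_\infty$ it is given by $\pi_if_0=\pi_{i+1}/3$.

Let $g$ be sufficiently close to $f_0$. Then $g(M_0)\subset M_0$. By Lemma 7.2, $g(M_\infty)\subset M_\infty$, and every circle $M_j$, $j\ge1$, is mapped into a circle of smaller index. So every circle eventually falls into $M_0$.

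For $t\ge1$ let $A_t$ be the set of points that reach $M_0$ for the first time after exactly $t$ iterations of $g$. These sets are disjoint, clopen and miss $M_\infty$. So each is a finite union of circles. They cover infinitely many circles and $g(A_{t+1})\subset A_t$. Hence none of them is empty.

Fix $\varepsilon>0$ smaller than the distance from $M_0$ to its complement, and take any $\delta>0$. By (2.2), there is an $n\ge1$ such that the natural covering $M_j\to M_n$ moves points by less than $\delta$ for all $j>n$. Take $t$ so large that $A_t\subset Y_{n+1}$.

Let $\kappa\in C(Y)$ be this covering on the circles of $A_t$ and the identity elsewhere. Its image misses $A_t$. Consider the $\delta$-method of class $\mathcal T_S$ generated by
$$g_0=\kappa g,\qquad g_k=g\quad(k\ge1).$$
A sequence produced by this method is not in $A_t$ at time $1$, and follows $g$ afterwards. So it cannot be outside $M_0$ at time $t$ and inside $M_0$ at time $t+1$. Therefore it does not $\varepsilon$-trace the trajectory of any point of $A_{t+1}$. As $\delta$ was arbitrary, $g$ does not have $\mathcal T_S$-inverse shadowing. $\square$

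\section{Proof of Theorem 3.3}

Fix $\varepsilon>0$. For $m\in\mathbb N$, let $R_m$ consist of the maps $f$ such that every finite sequence with $\rho(x_{k+1},f(x_k))<1/m$ is $\varepsilon$-traced by a trajectory of $f$.

This set is closed. Indeed, let $f_i\in R_m$ converge to $f$. A finite sequence satisfying the strict inequalities for $f$ also satisfies them for $f_i$ when $i$ is large. A limit of the corresponding tracing points works for $f$.

By assumption, $\bigcup_mR_m$ is residual. The boundaries of the closed sets $R_m$ are nowhere dense. So the open set
$$W_\varepsilon=\bigcup_m\mathrm{int}\,R_m$$
is dense.

Let $f\in\mathrm{int}\,R_m$. Choose $\delta<1/m$ so that $\rho(f,g)\le\delta$ implies $g\in R_m$. A trajectory of $f$ is a $\delta$-pseudotrajectory of such a map $g$. So each of its finite segments is $\varepsilon$-traced by a trajectory of $g$. By compactness, so is the whole trajectory. Thus every map in $\bigcap_nW_{1/n}$ has $\mathcal T_H$-inverse shadowing. $\square$

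\section{Discussion}

Read literally, the question in [10] has degenerate answers too. On a continuum of Cook [2] every continuous self-map is a constant or the identity. There the identity is an isolated map without shadowing, and inverse shadowing holds because no nontrivial perturbation exists.

In the other direction, one may admit discontinuous methods. Rounding to a finite network then makes all computed trajectories eventually periodic. This rules out inverse shadowing for any interval map with a horseshoe, although shadowing is generic on the interval [11].

Theorems 3.1 and 3.2 use neither device. The methods belong to the standard continuous classes, and no map is isolated. The spaces of Theorem 3.1 are familiar ones. For a Sturmian subshift $K$, the space $X_K$ is the exceptional minimal set of a Denjoy flow on the torus.

The second item of Theorem 3.1 is a robust counterpart of the theorem of Walters [15] that a subshift with shadowing has finite type. A pseudotrajectory can pass to a nearby leaf. A continuous perturbation of $\Phi^1$ cannot, and neither can a continuous method. The same restriction destroys shadowing and protects inverse shadowing.

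The second item of Theorem 3.2 explains the role of the class of methods. A single map close to $f_0$ may skip some circles, but every time of arrival at $M_0$ still occurs. A sequence of maps can remove one such time, and it needs to differ from the given map at one step only.

\section{Conclusion}

We have determined all implications between genericity of shadowing and genericity of inverse shadowing in $C(X)$ for the classes $\mathcal T_H$, $\mathcal T_S$ and $\mathcal T_C$. Exactly one of them holds for all compact metric spaces: generic shadowing implies generic $\mathcal T_H$-inverse shadowing. Each of the others fails on a one-dimensional space, and the failure occurs on an open set of maps.

We end with some questions that our examples do not settle.
\begin{enumerate}
\item The space $Y$ is disconnected. Is there a continuum satisfying the conclusion of Theorem 3.2?
\item Is there a compact space on which $\mathcal T_S$-inverse shadowing is generic, but $\mathcal T_C$-inverse shadowing is not?
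\item The proof of Lemma 3.6 uses expansivity of $K$. For which minimal homeomorphisms of the Cantor set is shadowing, or inverse shadowing, generic on the suspension?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{r1} W.\,Brian, J.\,Meddaugh, B.\,Raines, \emph{Shadowing is generic on dendrites}, Discrete Contin. Dyn. Syst. Ser. S \textbf{12} (2019), 2211--2220.
\bibitem{r2} H.\,Cook, \emph{Continua which admit only the identity mapping onto non-degenerate subcontinua}, Fund. Math. \textbf{60} (1967), 241--249.
\bibitem{r3} R.\,M.\,Corless, S.\,Yu.\,Pilyugin, \emph{Approximate and real trajectories for generic dynamical systems}, J. Math. Anal. Appl. \textbf{189} (1995), 409--423.
\bibitem{r4} W.\,H.\,Gottschalk, G.\,A.\,Hedlund, \emph{Topological Dynamics}, Amer. Math. Soc. Colloq. Publ. \textbf{36}, Providence, 1955.
\bibitem{r5} P.\,E.\,Kloeden, J.\,Ombach, \emph{Hyperbolic homeomorphisms and bishadowing}, Ann. Polon. Math. \textbf{65} (1997), 171--177.
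\bibitem{r6} P.\,Ko\'scielniak, M.\,Mazur, \emph{On $C^0$ genericity of various shadowing properties}, Discrete Contin. Dyn. Syst. \textbf{12} (2005), 523--530.
\bibitem{r7} P.\,Ko\'scielniak, M.\,Mazur, P.\,Oprocha, P.\,Pilarczyk, \emph{Shadowing is generic --- a continuous map case}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 3591--3609.
\bibitem{r8} J.\,Kwapisz, \emph{Rigidity and mapping class group for abstract tiling spaces}, Ergodic Theory Dynam. Systems \textbf{31} (2011), 1745--1783.
\bibitem{r9} J.\,Meddaugh, \emph{On genericity of shadowing in one dimension}, Fund. Math. \textbf{255} (2021), 1--18.
\bibitem{r10} J.\,Meddaugh, E.\,Stephens, \emph{Shadowing and inverse shadowing in spaces retractable onto graphs}, arXiv:2608.28845 (2026).
\bibitem{r11} I.\,Mizera, \emph{Generic properties of one-dimensional dynamical systems}, Ergodic Theory and Related Topics III, Lecture Notes in Math. \textbf{1514}, Springer, 1992, 163--173.
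\bibitem{r12} K.\,Odani, \emph{Generic homeomorphisms have the pseudo-orbit tracing property}, Proc. Amer. Math. Soc. \textbf{110} (1990), 281--284.
\bibitem{r13} S.\,Yu.\,Pilyugin, \emph{Shadowing in Dynamical Systems}, Lecture Notes in Math. \textbf{1706}, Springer, 1999.
\bibitem{r14} S.\,Yu.\,Pilyugin, O.\,B.\,Plamenevskaya, \emph{Shadowing is generic}, Topology Appl. \textbf{97} (1999), 253--266.
\bibitem{r15} P.\,Walters, \emph{On the pseudo orbit tracing property and its relationship to stability}, The Structure of Attractors in Dynamical Systems, Lecture Notes in Math. \textbf{668}, Springer, 1978, 231--244.
\bibitem{r16} K.\,Yano, \emph{Generic homeomorphisms of $S^1$ have the pseudo-orbit tracing property}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{34} (1987), 51--55.
\end{thebibliography}
\end{document}
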